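\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\Gx}[1]{\mathcal G^{(#1)}}
\newcommand{\Dx}[1]{\mathcal D^{(#1)}}
\newcommand{\zx}[1]{z^{(#1)}}
\newcommand{\Iso}[1]{\mathcal G^{(#1)}_{z^{(#1)}}}
\newcommand{\I}[1]{\mathbb I^{(n)}_{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reals}{\mathbb R}

\begin{document}

\title[A Short Proof of Persistence of Freeness]{A Short Proof of Persistence of Freeness\\ for Lie Pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olver and Pohjanpelto showed that a Lie pseudogroup acting freely, or locally freely, at a submanifold jet of sufficiently high order does so at every jet above it. We obtain both results from one fact: over a locally free jet, the projection between isotropy groups is injective. The proof amounts to subtracting the velocities of two curves of jets, and involves no determining equations, infinitesimal generators or prolongation formulas. It needs fewer hypotheses than the original, and gives the global result one order earlier.
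\end{abstract}

\maketitle

\section{Introduction}

The equivariant method of moving frames, developed for Lie groups in \cite{FO} and for Lie pseudogroups in \cite{OP2}, produces the differential invariants of a pseudogroup $\G$ acting on the submanifolds of a manifold $M$. See \cite{OSV,OV} for recent developments. A moving frame of order $n$ is available near those points of the submanifold jet bundle $J^n$ where the action is locally free. To construct compatible frames of all higher orders, one must know that freeness is not lost as the order increases.

This is guaranteed by the persistence theorems of Olver and Pohjanpelto, \cite[Theorems 5.1 and 5.2]{OP}. Let $n^*$ be the order from which $\G$ satisfies the axioms of a Lie pseudogroup. The theorems assert that local freeness at $\zx n\in J^n$ is inherited by all jets above $\zx n$ when $n\geq n^*$, and that freeness is inherited when $n\geq n^*+1$.

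We know of three earlier treatments. The local theorem was first obtained in \cite{OP3} by commutative algebra. In \cite{OP} it is proved by linear algebra, starting from the differentiated infinitesimal determining equations and the prolongation formula for vector fields. The global theorem takes a second argument there, in which the nonlinear determining equations and the prolonged action are expanded in top order so as to reduce the problem to the local one. Later, in the analytic category, Arnaldsson, \cite[Appendix]{A}, showed that an eventually free pseudogroup is quasi-horizontal, and deduced persistence from this. Quasi-horizontality means that the determining equations of some order can be solved for all derivatives of that order involving a dependent variable.

Here we treat the local and global theorems together, by proving in Theorem \ref{T:inj} that the isotropy group in order $n+1$ injects into the one in order $n$ whenever the latter is discrete. An element of the kernel is the jet of a transformation $\varphi\in\G$, and we work with $\varphi$ itself in place of the equations that it satisfies. The $n$-jets of $\varphi$ and of the identity along a coordinate axis form two curves of pseudogroup jets through the same point. If the kernel element is nontrivial and the axis is well chosen, the difference of their velocities is a nonzero tangent vector to the discrete isotropy group, which is absurd. Beyond Taylor's formula, the only result needed is the constant rank theorem. Since no equations or vector fields appear, the integrability and tameness hypotheses of \cite{OP} can be dropped, and the global theorem holds for $n=n^*$ as well.

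Several ingredients have precedents. The reduction to the top order Taylor term, and the idea of differentiating that term along the submanifold before turning to the other directions, come from \cite{OP}. Our choice of axis condenses the two rounds of differentiation performed there. Straightening the submanifold is a standard device, also used in \cite{A}. The subtraction of velocities is an elementary form of the classical relation between prolongations and symbols, \cite{Go,SS}, and the symbols of stabilizers of submanifold jets are studied in \cite{KL}. Our contribution is to apply this subtraction directly to a finite transformation, so that one short argument replaces both computations of \cite{OP}.

Sections \ref{S:PG} and \ref{S:JB} collect the definitions and the standard infinitesimal test for local freeness, whose proof is included for completeness. The persistence theorems are stated and proved in section \ref{S:PF}.

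\section{Lie Pseudogroups}\label{S:PG}

We work on a $C^\infty$ manifold $M$ of dimension $m$. The $n$-jets $j^n_z\varphi$ of local diffeomorphisms of $M$ form a manifold $\Dx n$, with source map $\sigma(j^n_z\varphi)=z$. We write $\I z=j^n_z\,\id$. A jet whose source and target lie in a given chart has the coordinates
\begin{equation}\label{E:coords}
\bigl(z,\ \partial^A\varphi(z)\bigr),\qquad 0\leq|A|\leq n,
\end{equation}
where $A$ runs over multi-indices.

A \emph{pseudogroup} $\G$ is a family of local diffeomorphisms that contains the identity and is closed under inversion and, where defined, composition. As in \cite{OP}, $\Gx n\subset\Dx n$ denotes the set of $n$-jets of its members.

\begin{definition}\label{D:reg}
A pseudogroup $\G$ is \emph{regular from order} $n^*\geq1$ if $\Gx n$ is an embedded submanifold of $\Dx n$ for every $n\geq n^*$.
\end{definition}

Every Lie pseudogroup in the sense of \cite[Definition 2.1]{OP} has this property, with the same $n^*$, by the first of the three conditions in that definition. We will use neither the other two conditions nor the additional assumption of tameness. From now on, $\G$ is any pseudogroup that is regular from order $n^*$.

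\section{Jet Bundles}\label{S:JB}

Fix $p$, put $q=m-p$, and let $J^n$ be the manifold of $n$-jets of $p$-dimensional submanifolds of $M$. A local diffeomorphism $\psi$ of $M$ carries submanifolds to submanifolds, and so induces a local diffeomorphism $\psi^{(n)}$ of $J^n$. If $\zx n\in J^n$ is based at $z\in M$, its image depends only on $g=j^n_z\psi$, and does so smoothly. We denote the image by $g\cdot\zx n$. The \emph{isotropy group} of $\zx n$ is
\[
\Iso n=\{\,g\in\Gx n \mid \sigma(g)=z,\ \ g\cdot\zx n=\zx n\,\}.
\]
If $\zx{n+1}\in J^{n+1}$ projects to $\zx n$, truncation of jets gives a continuous homomorphism
\begin{equation}\label{E:proj}
\pi\colon\Iso{n+1}\longrightarrow\Iso n.
\end{equation}

\begin{definition}[\cite{OP2,OP}]
The action of $\G$ is \emph{free} at $\zx n$ if the group $\Iso n$ is trivial, and \emph{locally free} there if this group is discrete.
\end{definition}

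Given a jet of order $l\geq1$, we can choose coordinates
\[
z=(x,u)=(x^1,\dots,x^p,u^1,\dots,u^q)
\]
in which it is the $l$-jet at the origin of the linear subspace $S=\{u=0\}$. Another $p$-dimensional submanifold through the origin has the same $l$-jet exactly when the restriction of $u$ to it has zero $l$-jet there. Hence, for a local diffeomorphism $\psi=(X,U)$ with $\psi(0)=0$,
\begin{equation}\label{E:fix}
\text{$\psi$ fixes the $l$-jet of $S$ at $0$}\quad\Longleftrightarrow\quad U(x,0)=O(|x|^{l+1}).
\end{equation}

We need the usual infinitesimal test for local freeness in the following form.

\begin{lemma}\label{L:test}
Let $\G$ act locally freely at $\zx n$, where $n\geq n^*$. Let $g(t)$ be a smooth curve in $\Dx n$ with $g(0)=\I z$, consisting of jets that have source $z$ and fix $\zx n$. If $g'(0)$ is tangent to $\Gx n$, then $g'(0)=0$.
\end{lemma}

\begin{proof}
The map $\sigma\colon\Gx n\to M$ is a submersion, because a local section $y\mapsto j^n_y\psi$, $\psi\in\G$, passes through each point. So $F=\Gx n\cap\sigma^{-1}(z)$ is a submanifold, and $g'(0)$ is tangent to it. Put $\mu(h)=h\cdot\zx n$ for $h\in\Dx n$ with source $z$. Since $\mu(g(t))$ is constant, $d\mu(g'(0))=0$.

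For $\psi\in\G$ defined near $z$, composition with $\psi$ on the left is a diffeomorphism $L_\psi$ from a neighborhood of $\I z$ in $F$ onto a neighborhood of $j^n_z\psi$ in $F$, and $\mu\circ L_\psi=\psi^{(n)}\circ\mu$. Thus $\mu|_F$ has constant rank. By the constant rank theorem, its level sets are embedded submanifolds whose tangent spaces are the kernels of its differential. The level set through $\I z$ is the discrete group $\Iso n$, so $g'(0)=0$.
\end{proof}

\section{Persistence of Freeness}\label{S:PF}

Both persistence theorems follow from the next result.

\begin{theorem}\label{T:inj}
Let $\G$ act locally freely at $\zx n$, where $n\geq n^*$. Then the homomorphism \eqref{E:proj} is injective for every $\zx{n+1}$ projecting to $\zx n$.
\end{theorem}

\begin{proof}
Choose coordinates in which $\zx{n+1}$, and hence $\zx n$, is the jet of $S=\{u=0\}$ at the origin. Let $j^{n+1}_0\varphi$, with $\varphi\in\G$, lie in the kernel of $\pi$. Then
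\[
\varphi(z)=z+Q(z)+O(|z|^{n+2}),
\]
where $Q\colon\reals^m\to\reals^m$ is a homogeneous polynomial map of degree $n+1$, and $Q(S)\subset S$ by \eqref{E:fix}. We must show that $Q=0$.

Suppose not. Let $z^b$ be the first of the variables $x^1,\dots,x^p,u^1,\dots,u^q$ on which $Q$ depends, and put $R=\partial Q/\partial z^b$. Then $R$ is nonzero and homogeneous of degree $n\geq1$. Moreover, $R(S)\subset S$. If $z^b$ is one of the $x^i$, this follows by differentiating $Q|_S\colon S\to S$. Otherwise $Q$ and $R$ depend on $u$ alone, and $R(x,0)=R(0)=0$. So, for small $t$, the jets
\[
g(t)=j^n_0(\id+tR)\in\Dx n
\]
fix $\zx n$, and $g'(0)\neq0$.

Now let $e_b$ be the $b$-th coordinate vector. The curves $j^n_{te_b}\varphi$ and $j^n_{te_b}\id$ both lie in $\Gx n$, and both pass through $\I0$ at $t=0$. Their velocities satisfy
\begin{equation}\label{E:key}
\frac{d}{dt}\Big|_{t=0}\,j^n_{te_b}\varphi\;-\;\frac{d}{dt}\Big|_{t=0}\,j^n_{te_b}\id\;=\;g'(0).
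\end{equation}
Indeed, in the coordinates \eqref{E:coords} each side has source component zero, and the other components are
\[
\partial^A\frac{\partial(\varphi-\id)}{\partial z^b}(0)=\partial^AR(0),\qquad |A|\leq n.
\]
Hence $g'(0)$ is tangent to $\Gx n$, contradicting Lemma \ref{L:test}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\G$ be a Lie pseudogroup or, more generally, any pseudogroup regular from order $n^*$. Let $n\geq n^*$ and $k\geq0$, and let $\zx{n+k}\in J^{n+k}$ project to $\zx n\in J^n$.
\begin{enumerate}
\item If $\G$ acts locally freely at $\zx n$, it acts locally freely at $\zx{n+k}$.
\item If $\G$ acts freely at $\zx n$, it acts freely at $\zx{n+k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In either case $\Iso n$ is discrete, so by Theorem \ref{T:inj} the group $\Iso{n+1}$ injects continuously into it. Therefore $\Iso{n+1}$ is discrete, and it is trivial if $\Iso n$ is. Both assertions follow by induction on $k$.
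\end{proof}

\emph{Remark}: The one hypothesis that we have retained cannot be omitted. Consider the pseudogroup on $\reals^2$ formed by the maps
\[
X=x,\qquad U=\frac{u}{1-cu},\qquad c\in\reals,
\]
on open subsets of $\{cu<1\}$. Those defined at the origin preserve the $x$-axis and have the same $1$-jet there as the identity, while $U_{uu}(0)=2c$. The action is therefore free at the $1$-jet of the axis, but not even locally free at its $2$-jet. Here $\Gx1$ fails to be a submanifold: its source fibers are curves for $u\neq0$ and single points for $u=0$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{A} Arnaldsson, \"O., \emph{Involutive moving frames II; The Lie--Tresse theorem}, arXiv:2011.05101 (2020).

\bibitem{FO} Fels, M., Olver, P.J., \emph{Moving coframes. II. Regularization and theoretical foundations}, Acta Appl. Math. 55 (1999), 127--208.

\bibitem{Go} Goldschmidt, H., \emph{Integrability criteria for systems of nonlinear partial differential equations}, J. Diff. Geom. 1 (1967), 269--307.

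\bibitem{KL} Kruglikov, B., Lychagin, V., \emph{Invariants of pseudogroup actions: Homological methods and finiteness theorem}, arXiv:math/0511711 (2005).

\bibitem{OP2} Olver, P.J., Pohjanpelto, J., \emph{Moving frames for Lie pseudo-groups}, Canadian J. Math. 60 (2008), 1336--1386.

\bibitem{OP3} Olver, P.J., Pohjanpelto, J., \emph{Differential invariant algebras of Lie pseudo-groups}, Adv. Math. 222 (2009), 1746--1792.

\bibitem{OP} Olver, P.J., Pohjanpelto, J., \emph{Persistence of freeness for Lie pseudogroup actions}, Ark. Mat. 50 (2012), 165--182. Statements and numbering are quoted from arXiv:0912.4501 (2009).

\bibitem{OSV} Olver, P.J., Sabzevari, M., Valiquette, F., \emph{Convergence of normal form power series for infinite-dimensional Lie pseudo-group actions}, arXiv:2506.08869 (2025).

\bibitem{OV} Olver, P.J., Valiquette, F., \emph{Moving frames for Lie pseudo-groups: A recursive implementation}, arXiv:2608.08249 (2026).

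\bibitem{SS} Singer, I.M., Sternberg, S., \emph{The infinite groups of Lie and Cartan, part I (The transitive groups)}, J. Anal. Math. 15 (1965), 1--114.

\end{thebibliography}
\end{document}
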